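# Exact Optimality of Pure Bundling under Precise Seller Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** A monopolist sells several goods to a buyer whose valuations she knows up to a small error. Frick, Iijima and Ishii (2024) show that pure bundling then approaches the first-best revenue as fast as the optimal mechanism. We determine when it is *exactly* optimal. Suppose the seller's belief has a lowest type and is regular near that type. If scaling up the lowest type leads into the interior of the support, pure bundling is the unique optimal mechanism for all small enough errors. If it leads strictly out of the support, pure bundling is suboptimal. The result allows any number of goods and arbitrary correlation, and its positive part extends to screening problems with any finite set of alternatives. We also bound optimal revenue, under an arbitrary belief, by a low quantile of the grand bundle's value. This yields the optimal convergence rate under non-Gaussian beliefs and dependent signals.

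## 1 Introduction

How should a monopolist sell several goods to a privately informed buyer? With one good, she should post a price (Myerson, 1981; Riley and Zeckhauser, 1983). With two or more, she may need a continuum of lotteries (Daskalakis, Deckelbaum and Tzamos, 2017), and no bounded menu size guarantees a positive fraction of optimal revenue (Hart and Nisan, 2019). Yet many sellers use *pure bundling*: they offer all goods together at one price.

Frick, Iijima and Ishii (2024), henceforth FII, explain this by the precision of the seller's information. After $n$ independent signals about the buyer, the revenue gap to the first-best vanishes at the same rate under pure bundling as under the optimal mechanism. Their analysis does not identify the optimal mechanism, and it rests on a Gaussian approximation. It therefore leaves two questions. Can precise information make screening useless, rather than just unimportant? And does the case for bundling depend on Gaussian beliefs?

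Our main result, Theorem 1, answers the first question. Write the buyer's valuations as $x+\varepsilon Z$, where $x$ is the type with the lowest value for the grand bundle and $\varepsilon$ is the scale of the seller's error. For small $\varepsilon$, the optimality of pure bundling is decided by the shape of the support at $x$. If the ray from the origin through $x$ enters the interior of the support, pure bundling is the unique optimal mechanism. If the ray points strictly outward, one additional lottery improves on it.

The first case always applies if the support is smooth at $x$, or looks like the corner of a box. Regularity is needed only near $x$. Elsewhere the belief may have atoms, heavy upper tails and any pattern of correlation. For example, if the seller learns from $n$ past purchase decisions per good at random prices, pure bundling is exactly optimal with probability tending to one.

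Theorem 2 addresses the second question. It bounds optimal revenue by a low quantile of the grand bundle's value, with no assumption on the belief beyond a finite, nonnegative mean. It follows that pure bundling attains the optimal rate under FII's non-Gaussian beliefs even when lotteries are allowed, which they leave open. It also attains the optimal rate, posterior by posterior, under dependent signals, an extension they conjecture.

Both proofs start from one observation. To lower the rent of the *average* type while serving a low type, the seller must withhold goods from the low type. When the two types are close, each dollar of rent saved in this way destroys many dollars of that type's surplus. This gives Theorem 2 directly. Exact optimality requires a second idea, since the marginal types have probability zero. We show that their tastes spread out, in the convex order, as the value of the grand bundle rises. A distortion aimed at them must then reach a much larger group of buyers.

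### 1.1 Related Literature

The closest exact results concern independent valuations that are far from zero. Pavlov (2011) treats two uniform goods, and Menicucci, Hurkens and Jeon (2015) treat two goods with nonnegative virtual values and a regularity condition. Daskalakis et al. (2017) prove that pure bundling is optimal for any number of goods with values uniform on $[c,c+1]$, once $c$ is large. Thirumulanathan (2026) covers two and three goods with nondecreasing densities. Mertzanidis and Terzoglou (2025) cover discrete product distributions, but for continuous ones obtain optimality only up to an additive error. Theorem 1 gives exact optimality for continuous, non-uniform and correlated distributions with any number of goods, together with a converse.

Haghpanah and Hartline (2021) derive pure bundling from a stochastic monotonicity condition on the whole distribution. Ghili (2023) characterizes it for one-dimensional types. Our condition is local and concerns the support. Armstrong (1999) and Bakos and Brynjolfsson (1999) obtain approximate optimality as the number of goods grows.

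We borrow integration along rays from Wilson (1993) and Armstrong (1996). The use of the convex order goes back to Rochet and Choné (1998) and underlies the duality theorem of Daskalakis et al. (2017). Our proofs are direct and do not invoke duality.

## 2 Setting

A seller has $k\ge2$ goods and no costs. A buyer of type $\theta\in\mathbb R^k$ who receives the goods with probabilities $q\in[0,1]^k$ and pays $t$ has utility $q\cdot\theta-t$. The seller's *belief* is a distribution with support $\Theta$ and finite mean $\mu$. Let $S(\theta):=\mathbf 1\cdot\theta$ be the value of the grand bundle, with cdf $F$ and quantile function $Q(a):=\inf\{s:F(s)\ge a\}$. Vector inequalities are coordinatewise.

A *mechanism* is a measurable map $(q,t):\Theta\to[0,1]^k\times\mathbb R$ such that

$$q(\theta)\cdot\theta-t(\theta)\ge\max\{0,\;q(\theta')\cdot\theta-t(\theta')\}\qquad\text{for all }\theta,\theta'\in\Theta.$$

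The second-best revenue $R^{\rm SB}$ is the supremum of $\mathbb E[t]$ over mechanisms. The bundling revenue is $R^{\rm bd}:=\max_P P\cdot\mathbb P(S\ge P)$, and $R^{\rm FB}:=\mathbb E[S]$. We identify mechanisms that agree almost surely.

For the main result, the belief takes the form

$$\theta=x+\varepsilon Z,\qquad x\in\mathbb R^k_{++},\quad\varepsilon>0.$$

Fix a compact convex set $K$ with nonempty interior such that $0\in K$ and $S>0$ on $K\setminus\{0\}$. Fix a bounded log-concave function $g_0$ that is positive on $\operatorname{int}K$ and zero outside $K$. Finally, fix $L>0$ and $y_0\in(0,\max_KS)$.

**Assumption 1.**

1. $Z\ge-L\mathbf 1$ and $\mathbb E|Z|\le L$.
2. On $\{z:S(z)<y_0\}$, the error $Z$ has density $g=g_0e^{\ell}$, where $|\ell|\le L$ and $\ell$ is $L$-Lipschitz.

Thus $x$ is the unique lowest type, and near $x$ the support is $x+\varepsilon K$. Taking $g_0=\mathbf 1_K$ covers all densities that are positive and Lipschitz near the lowest type. Other choices let the density vanish at the boundary. The factor $e^\ell$ can absorb a prior, so the assumption covers posteriors formed from a positive Lipschitz prior and a signal with suitable bounded noise.

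**Remark 1 (Purchase histories).** Suppose the prior has a positive Lipschitz density on a box in $\mathbb R^k_{++}$. For each good, the seller observes $n$ prices, drawn independently and uniformly from the range of its values, and whether the buyer's value exceeds each price. Her posterior is the prior restricted to a box with sides of order $1/n$. This is a version of FII's purchase-data example with random prices and no taste shocks. ▲

## 3 Main Results

### 3.1 Exact Optimality

Let $C:=\{\tau z:\tau\ge0,\ z\in K\}$ be the cone of directions that lead from the lowest type into the support.

**Theorem 1.** *Suppose Assumption 1 holds.*

*(i) If $x\in\operatorname{int}C$, then for all small enough $\varepsilon$, pure bundling is the unique optimal mechanism.*

*(ii) If $x\notin\operatorname{cl}C$, then for all small enough $\varepsilon$, pure bundling is strictly suboptimal.*

*In (i), the bound on $\varepsilon$ can be chosen uniformly over $x$ in any compact subset of $\operatorname{int}C\cap\mathbb R^k_{++}$, and over all $Z$ that satisfy Assumption 1 with the given $K,g_0,L,y_0$.*

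The boundary of a convex cone is Lebesgue-null, so the theorem decides the question for almost every $x$. To interpret (i), note that $x\in\operatorname{int}C$ if and only if $(1+\tau)x$ is an interior type for small $\tau>0$. The seller must find it plausible that the buyer has the lowest type's relative valuations and is simply willing to pay a little more. In two leading cases, this holds for every $x$.

**Corollary 1.**

*(a) If the boundary of $K$ is differentiable at $0$, or $K$ is a box, then for every $x\in\mathbb R^k_{++}$ pure bundling is uniquely optimal for all small $\varepsilon$.*

*(b) In Remark 1, pure bundling is uniquely optimal with probability tending to one as $n\to\infty$.*

Valuations $c\mathbf 1+Z$ are a rescaling of $\mathbf 1+Z/c$. So (a) extends the large-$c$ theorem of Daskalakis et al. (2017) from the uniform density to every positive Lipschitz density and every log-concave density on a cube, with or without independence.

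**Example 1.** Let $Z$ be uniform on $K=\{z\in\mathbb R^2:0\le z_2\le z_1\le1\}$. For small $\varepsilon$, pure bundling is optimal if $x_1>x_2$ and suboptimal if $x_1<x_2$. By Corollary 2 below, both revenue gaps equal $\varepsilon\mathbb E[S(Z)]+o(\varepsilon)$ in either case. Convergence rates therefore cannot detect the distinction. ▲

### 3.2 Convergence Rates under General Beliefs

Gaussian beliefs have no lowest type, so Theorem 1 does not apply to them. The next result needs no such structure. Write $\theta_i^-:=\max\{-\theta_i,0\}$.

**Theorem 2.** *Take any belief with mean $\mu\ge0$ and any $\rho>0$. Let $\pi$ be the probability that $(1+\rho)\theta\ge\mu$ fails. If $\rho+\pi<1$, then*

$$R^{\rm SB}\le Q(\rho+\pi)+\mathbb E\Big[\sum_i\theta_i^-\Big].$$

For instance, suppose no mean valuation exceeds the lowest possible valuation of that good by more than 5%. Then no mechanism earns more than the fifth percentile of the grand bundle's value, whatever the number of goods. Since pure bundling earns at least $(1-a)Q(a)$ for every $a$, both revenues are pinned down by low quantiles.

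**Corollary 2.** *Let $\theta=x_n+\varepsilon_nZ_n$, where $x_n\to\theta^*\in\mathbb R^k_{++}$, $\varepsilon_n\to0$, and $\sup_n\mathbb E|Z_n|^p<\infty$ for every $p$. Then for each $\eta\in(0,1)$,*

$$Q_n(\varepsilon_n^{1+\eta})-o(\varepsilon_n)\le R_n^{\rm bd}\le R_n^{\rm SB}\le Q_n(\varepsilon_n^{1-\eta})+o(\varepsilon_n).$$

*Let $l_n:=\ln(1/\varepsilon_n)$. Suppose also that, for some $\alpha,\beta>0$ and all $y>0$,*

$$l_n^{-1}\ln\mathbb P\big(S(Z_n)\le-y\,l_n^{1/\beta}\big)\to-\alpha y^\beta.\tag{1}$$

*Then $R_n^{\rm FB}-R_n^{\rm SB}\sim R_n^{\rm FB}-R_n^{\rm bd}\sim\varepsilon_n(l_n/\alpha)^{1/\beta}$.*

FII's non-Gaussian beliefs satisfy these hypotheses with $\varepsilon_n=n^{-1/2}$. They obtain this rate for deterministic mechanisms, and Corollary 2 shows that lotteries cannot improve on it.

For dependent signals, let $n\Lambda_n(\theta)$ be the log-likelihood of the first $n$ signals, up to an additive constant.

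**Assumption 2.** The prior has a positive Lipschitz density on a compact set $\Theta_0\subset\mathbb R^k_{++}$. Along the realized signal sequence, $\Lambda_n$ converges uniformly on $\Theta_0$ to a continuous function $\Lambda$ with a unique maximizer $\theta^*\in\operatorname{int}\Theta_0$. Near $\theta^*$, these functions are $C^2$ and the Hessians converge uniformly. The matrix $I:=-\nabla^2\Lambda(\theta^*)$ is positive definite.

This asks only for laws of large numbers. It requires neither independence nor a central limit theorem.

**Corollary 3.** *Under Assumption 2, consider the posterior after $n$ signals.*

*(a) $R_n^{\rm FB}-R_n^{\rm SB}\sim R_n^{\rm FB}-R_n^{\rm bd}\sim\sqrt{\mathbf 1\cdot I^{-1}\mathbf 1}\,\sqrt{\ln n/n}$.*

*(b) Fix any $M>0$ and condition the posterior on the ball of radius $M/\sqrt n$ around the maximum likelihood estimate. Under this belief, pure bundling is uniquely optimal for all large $n$.*

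Part (a) holds sequence by sequence. Its ex ante version follows whenever the normalized bundling gap is uniformly integrable. Part (b) explains why bundling is only approximately optimal under Gaussian posteriors: screening becomes worthless once the seller disregards a fixed tail of her posterior, however improbable.

## 4 Main Ideas behind the Theorems

### 4.1 Rents and Distortions

Given a mechanism, extend the buyer's rent to all $y\in\mathbb R^k$ by

$$u(y):=\max\Big\{0,\ \sup_{\theta\in\Theta}\big(q(\theta)\cdot y-t(\theta)\big)\Big\}.$$

This function is nonnegative, convex and Lipschitz, and $q(\theta)$ is a subgradient at each $\theta\in\Theta$. Let $v:=S-u$, and let $D(\theta):=(\mathbf 1-q(\theta))\cdot\theta$ be the value of the goods withheld. The following is immediate.

**Lemma 1.** *The function $v$ is concave and $v\le S$. For all $\theta\in\Theta$ and $y\in\mathbb R^k$,*

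$$t(\theta)=v(\theta)-D(\theta),\qquad v(y)-v(\theta)\le(\mathbf 1-q(\theta))\cdot(y-\theta).$$

*In particular, $y\le(1+\rho)\theta$ implies $v(y)-v(\theta)\le\rho D(\theta)$.*

*Proof of Theorem 2.* By Jensen's inequality, $\mathbb E[t]\le v(\mu)-\mathbb E[D]$. Let $s:=Q(\rho+\pi)$. The event $A:=\{S\le s,\ (1+\rho)\theta\ge\mu\}$ has probability at least $\rho$. On $A$ we have $\theta\ge0$, so Lemma 1 gives $\rho D\ge\max\{v(\mu)-s,0\}$. Off $A$ we have $D\ge-\sum_i\theta_i^-$. Hence $\mathbb E[D]\ge v(\mu)-s-\mathbb E[\sum_i\theta_i^-]$, and the bound follows. ∎

### 4.2 A Sufficient Condition at Fixed Precision

Describe a type by his bundle value $s=S(\theta)$ and his *tastes* $\omega=\theta/s$, which lie in the hyperplane $\Omega:=\{S=1\}$. Normalize Lebesgue measure on $\Omega$ so that $d\theta=s^{k-1}ds\,d\omega$. Where the belief has a density $f$, taken to vanish off $\Theta$, define

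$$\nu_s(d\omega):=s^{k-1}f(s\omega)\,d\omega.$$

This is the distribution of tastes at level $s$. Its total mass is the density $f_S(s)$ of $S$.

For a measure $\nu$ with barycenter $b$ and for $\lambda\ge1$, let $\nu^\lambda$ be the image of $\nu$ under the dilation $\omega\mapsto b+\lambda(\omega-b)$. Dilations are mean-preserving spreads:

$$\int\psi\,d\nu^\lambda\ge\int\psi\,d\nu\qquad\text{for all convex }\psi.\tag{2}$$

Indeed, each $\omega$ is a convex combination of its image and $b$, with weights $1/\lambda$ and $1-1/\lambda$. Jensen's inequality bounds $\psi(b)$ by the $\nu^\lambda$-average of $\psi$, and (2) follows.

**Proposition 1.** *Suppose $\Theta\subset\mathbb R^k_{++}$ and the belief has a bounded density on $\{S<P+r\}$, where $P,r>0$. Suppose the following hold.*

*(A) $Pf_S(P)=\mathbb P(S>P)>0$.*

*(B) For every nonnegative convex $\psi$ on $\Omega$, $\int\psi\,d\nu_s$ is nondecreasing in $s\in(0,P]$.*

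*(C) Let $\bar\theta:=\mathbb E[\theta\mid S>P]$, and let $\rho>0$ satisfy $\bar\theta\le(1+\rho)\theta$ for all $\theta\in\Theta$ with $P\le S(\theta)\le P+r$. There are a nondecreasing $C^1$ function $\lambda$ on $[0,r]$ with $\lambda(0)=1$ and a measurable function $m\ge1$ such that*

$$\nu_{P+\tau}\ge m(\tau)\,\nu_P^{\lambda(\tau)}\quad\text{for all }\tau\in(0,r),\qquad\int_0^r(m(\tau)-1)\,d\tau\ge\rho P.$$

*Then pure bundling at price $P$ is the unique optimal mechanism.*

Condition (A) is the first-order condition for the bundle price. Condition (B) implies that revenue from types below $P$ must be paid for with rents to the marginal types, those with $S=P$. The seller can provide such rents by cutting everyone's payment, but (A) says that this yields no gain. Alternatively, she can withhold goods from types above the margin. Condition (C) says that spread-out copies of the marginal types are numerous enough to make this unprofitable.

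The proposition does not demand extreme precision.

**Example 2.** Let $\theta$ be uniform on the Euclidean ball of radius $1/6$ around $\mathbf 1$. Then (A)–(C) hold, so pure bundling is uniquely optimal, for every $k\ge2$. ▲

### 4.3 The Role of the Cone

As $\varepsilon$ shrinks, the optimal bundle price excludes only a tiny cap of the support around $x$. If $x\in\operatorname{int}C$, types in this cap can move in a fixed cone of directions around their own rays and remain in the support. Because the cap is tiny, such moves dilate it by a large factor. This outweighs any Lipschitz decline in the density and yields (B) and (C).

If $x\notin\operatorname{cl}C$, some rays leave the support near the margin. The seller can then design a lottery for the types on those rays. It attracts about as many new buyers as it diverts from the grand bundle, and it can be priced above $P/2$. It therefore raises revenue.

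## 5 Discussion

### 5.1 Extensions

**General screening problems.** Let $\mathcal A\subset\mathbb R^k$ be any finite set of alternatives that contains the outside option $0$. Alternative $a$ is worth $a\cdot\theta$, and lotteries are allowed. Taking one coordinate for each nonempty bundle, equal to its value net of cost, covers complements, substitutes and production costs.

**Proposition 2.** *Let $x\in\mathbb R^k$, and suppose $e\ne0$ uniquely maximizes $a\cdot x$ over $\mathcal A$. Redefine $S(\theta):=e\cdot\theta$. If $Z$ is bounded, Assumption 1 holds and $x\in\operatorname{int}C$, then for all small $\varepsilon$ the unique optimal mechanism is a take-it-or-leave-it offer of $e$.*

This is a multidimensional counterpart of the no-haggling theorem of Riley and Zeckhauser (1983).

**Several buyers.** Theorem 2 has an analog for auctions. Let buyers $j=1,\dots,N$ have independent bounded types $\theta_j$ with means $\mu_j$. Let $\mathcal A$ be a finite set of allocation profiles. Fix $e\in\mathcal A$, and let $Q_j$ be the quantile function of $e_j\cdot\theta_j$.

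**Proposition 3.** *Suppose $\rho\in(0,1)$ satisfies, for all $a\in\mathcal A$ and all type profiles,*

$$\sum_j\big|(e_j-a_j)\cdot(\mu_j-\theta_j)\big|\le\rho\sum_j(e_j-a_j)\cdot\theta_j.$$

*Then every Bayesian incentive compatible, interim individually rational mechanism earns at most $\sum_jQ_j(\rho)$.*

If all types lie within $O(\varepsilon)$ of a profile at which $e$ is uniquely efficient, one can take $\rho=O(\varepsilon)$. In an auction, offering each buyer his bundle $e_j$ at price $Q_j(\xi)$ earns at least $(1-\xi)\sum_jQ_j(\xi)$. So low quantiles again bound both revenues.

### 5.2 Concluding Remarks

Multidimensional screening is difficult in general, but it has an exact and simple solution on a large class of precise beliefs. Three limitations remain. First, the required precision can depend on the number of goods. This is unavoidable, since for fixed $c$ pure bundling is suboptimal on $[c,c+1]^k$ when $k$ is large (Daskalakis et al., 2017). Second, we do not resolve the boundary case $x\in\partial C$, or find the optimal mechanism when $x\notin\operatorname{cl}C$. Third, with several buyers we obtain only a revenue bound.

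## Appendix: Main Proofs

### A.1 Proof of Proposition 1

Fix a mechanism. Where the belief has a density, $u$ is almost surely differentiable and $q=\nabla u$. Let $\varphi:=v(\bar\theta)-v$. This function is convex and Lipschitz, and $\theta\cdot\nabla\varphi(\theta)=-D(\theta)$ at every $\theta\in\Theta$ where it is differentiable.

**Step 1: types below $P$.** Put $\psi_s(\omega):=s\,u(s\omega)$, which is nonnegative and convex in $\omega$. Let $B(s):=\int\psi_s\,d\nu_s\ge0$. By (B), for small $h>0$,

$$\int_0^{P-h}\!\!\int\frac{\psi_{s+h}-\psi_s}{h}\,d\nu_s\,ds\le\frac1h\int_0^{P-h}\big(B(s+h)-B(s)\big)\,ds\le\frac1h\int_{P-h}^P\int\psi_s\,d\nu_P\,ds.$$

The measures $\nu_s$ live on a bounded set, on which $\psi_s$ is uniformly Lipschitz in $s$. Letting $h\downarrow0$, dominated convergence gives

$$\mathbb E[u+\theta\cdot\nabla u;\,S<P]\le P\int u(P\omega)\,d\nu_P.$$

Now $t=\theta\cdot\nabla u-u$ and $u(P\omega)=P-v(\bar\theta)+\varphi(P\omega)$. Writing $\Phi_0:=\int\varphi(P\omega)\,d\nu_P$ and using (A), we obtain

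$$\mathbb E[t;\,S<P]\le(P-v(\bar\theta))\,\mathbb P(S>P)+P\Phi_0-2\mathbb E[u;\,S<P].$$

**Step 2: types above $P$.** By Lemma 1 and Jensen's inequality,

$$\mathbb E[t;\,S>P]\le v(\bar\theta)\,\mathbb P(S>P)-\mathbb E[D;\,S>P].$$

Adding the two bounds gives

$$\mathbb E[t]\le P\cdot\mathbb P(S>P)-2\mathbb E[u;\,S<P]-\big(\mathbb E[D;\,S>P]-P\Phi_0\big).\tag{3}$$

**Step 3: the last bracket is nonnegative.** Let $b$ be the barycenter of $\nu_P$, and define

$$\theta_\tau(\omega):=(P+\tau)\big(b+\lambda(\tau)(\omega-b)\big),\qquad\Phi(\tau):=\int\varphi(\theta_\tau)\,d\nu_P,\qquad J(\tau):=\int D(\theta_\tau)\,d\nu_P.$$

By (C), the image of $m(\tau)\,d\tau\,\nu_P(d\omega)$ under $(\tau,\omega)\mapsto\theta_\tau(\omega)$ is dominated by the belief on $\{P<S<P+r\}$. Hence, for almost all $(\tau,\omega)$, the point $\theta_\tau(\omega)$ lies in $\Theta$ and $\varphi$ is differentiable there. Since $D\ge0$, domination and Lemma 1 give

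$$\mathbb E[D;\,S>P]\ge\int_0^rmJ\,d\tau,\qquad\Phi(\tau)\le\rho J(\tau)\ \text{ for a.e. }\tau.\tag{4}$$

The function $\Phi$ is Lipschitz, with $\Phi(0)=\Phi_0$. To differentiate it, note that

$$\partial_\tau\theta_\tau=\frac{\theta_\tau}{P+\tau}+\frac{\lambda'(\tau)}{\lambda(\tau)}\big(\theta_\tau-(P+\tau)b\big).$$

By convexity, $\nabla\varphi(\theta_\tau)\cdot(\theta_\tau-(P+\tau)b)\ge\varphi(\theta_\tau)-\varphi((P+\tau)b)$. The right side has nonnegative $\nu_P$-integral, because $(P+\tau)b$ is the barycenter of $\theta_\tau$. Thus $\Phi'(\tau)\ge-J(\tau)/(P+\tau)$ almost everywhere. Since $J\ge0$, for all $\tau\in[0,r]$,

$$\Phi(\tau)\ge\Delta:=\Phi_0-\int_0^r\frac{J(\tau')}{P+\tau'}\,d\tau'.$$

If $\Delta\ge0$, then (4) gives $J\ge\Delta/\rho$, and (C) gives $\int_0^r(m-1)J\,d\tau\ge P\Delta$. If $\Delta<0$, the latter inequality is trivial. In both cases,

$$\int_0^rmJ\,d\tau=\int_0^r\Big(\frac{PJ}{P+\tau}+\frac{\tau J}{P+\tau}+(m-1)J\Big)d\tau\ge P\Phi_0+\int_0^r\frac{\tau J}{P+\tau}\,d\tau.\tag{5}$$

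Together, (3)–(5) show that $\mathbb E[t]\le P\cdot\mathbb P(S>P)$. So pure bundling at $P$ is optimal.

**Step 4: uniqueness.** Suppose equality holds. Then $u=0$ almost surely on $\{S<P\}$. These types minimize $u$, so almost surely they have $q=\nabla u=0$ and $t=0$.

Equality also forces $J=0$ almost everywhere and $\mathbb E[D;\,S>P]=P\Phi_0$. By (4) and the continuity of $\Phi$, we have $\Phi_0\le0$. Hence $D=0$, and so $q=\mathbf 1$, almost surely on $\{S>P\}$. By incentive compatibility, all these types pay the same price. Since revenue is $P\cdot\mathbb P(S>P)$, that price is $P$. ∎

### A.2 Proof of Theorem 1(i)

Let $x$ range over a compact set $X\subset\operatorname{int}C\cap\mathbb R^k_{++}$. Put $s_0:=S(x)$ and $d_x:=x/s_0$. All constants below depend only on $X,K,g_0,L,y_0$. For small $\varepsilon$, Assumption 1.1 gives $\Theta\subset\mathbb R^k_{++}$.

**Step 1: the density near the lowest type.** By convexity of $K$ and compactness of $X$, there is $\tau_0\in(0,y_0/2)$ with $\tau_0d_x\in\operatorname{int}K$ for all $x\in X$. Choose $c>0$ so that $z+\tau_0d$ stays in a fixed compact subset of $\operatorname{int}K$ whenever $|z|\le c$ and $|d-d_x|\le2c$. On that subset, $g_0$ is bounded below by some $\underline g>0$. Log-concavity gives, for $\tau\in[0,\tau_0]$,

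$$g_0(z+\tau d)\ge g_0(z)\,(\underline g/\sup g_0)^{\tau/\tau_0}.$$

Since $\ell$ is Lipschitz, there is $\tau_1\in(0,\tau_0]$ such that

$$g(z+\tau d)\ge\Big(1-\frac{\tau}{2\tau_1}\Big)g(z)\tag{6}$$

whenever $|z|\le c$, $S(z)<y_0/2$, $S(d)=1$, $|d-d_x|\le2c$ and $0\le\tau\le\tau_1$. Set $r:=\varepsilon\tau_1$.

**Step 2: the price.** Take $y_1\in(0,\tau_1)$ small enough that $\mathbb P(S(Z)\le y_1)\le1/2$. For any $P\le s_0+\varepsilon y_1$, we then have $|\bar\theta-x|\le2L\varepsilon$. Moreover, all types with $S\le P+r$ lie in $x+\varepsilon K$. So for small $\varepsilon$ we can choose $\rho$ in (C) with $\rho P\le C_1\varepsilon$, where $C_1$ does not depend on $y_1$.

Let $\delta$ be the diameter of $\{z\in K:S(z)\le y_1\}$. Since $0$ uniquely minimizes $S$ on $K$, $\delta\to0$ as $y_1\to0$. Fix $y_1$ so small that

$$\delta\le c,\qquad\kappa:=\frac{c\tau_1}{2\delta}\ge1+\frac{4C_1}{\tau_1}.\tag{7}$$

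The density $G$ of $S(Z)$ is continuous on $(0,y_0)$. This follows from dominated convergence, because $g$ is continuous off $\partial K$ and each of these sections meets $\partial K$ in a null set. Also, $G(y)\to0$ as $y\downarrow0$, because $g$ is bounded, $k\ge2$, and the sections shrink to a point. Finally, $G(y_1)$ has a positive lower bound that is uniform in $Z$. Hence, for small $\varepsilon$, the continuous function

$$y\mapsto(s_0+\varepsilon y)\,G(y)/\varepsilon-\mathbb P(S(Z)>y)$$

is negative near $0$ and positive at $y_1$. A zero gives a price $P\in(s_0,s_0+\varepsilon y_1)$ that satisfies (A).

**Step 3: spreading.** Define $\lambda(\tau):=1+\kappa\tau/r$ and $m(\tau):=1+(\kappa-1)\tau/(2r)$. We claim that

$$\nu_{s+\tau}\ge m(\tau)\,\nu_s^{\lambda(\tau)}\qquad\text{for all }s\in(s_0,P]\text{ and }\tau\in[0,r].\tag{8}$$

Let $b$ be the barycenter of $\nu_s$, and take $\omega$ with $f(s\omega)>0$. Then $|\omega-b|\le\varepsilon\delta/s$. The dilated point $\omega':=b+\lambda(\tau)(\omega-b)$ satisfies

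$$(s+\tau)\omega'=s\omega+\tau d,\qquad d:=\omega+\frac{(s+\tau)c}{2\varepsilon\delta}(\omega-b).$$

Here $S(d)=1$. For small $\varepsilon$ we have $\tau\le s$, so $|d-\omega|\le c$, and we also have $|\omega-d_x|\le c$. Thus (6) applies at $z=(s\omega-x)/\varepsilon$ and gives

$$f((s+\tau)\omega')\ge\Big(1-\frac{\tau}{2r}\Big)f(s\omega).$$

The density of $\nu_s^{\lambda(\tau)}$ at $\omega'$ is $\lambda(\tau)^{-(k-1)}s^{k-1}f(s\omega)$. Since $k\ge2$, the density of $\nu_{s+\tau}$ at $\omega'$ is at least $\lambda(\tau)(1-\tau/(2r))$ times as large. As $\tau\le r$, this factor is at least $m(\tau)$, which proves (8).

We have $P-s_0\le r$, and $\nu_s=0$ for $s\le s_0$. So (8) and (2) imply (B). Taking $s=P$ in (8) gives (C), because by (7),

$$\int_0^r(m-1)\,d\tau=\frac{(\kappa-1)\varepsilon\tau_1}{4}\ge C_1\varepsilon\ge\rho P.$$

Proposition 1 completes the proof. ∎

### A.3 Proof of Theorem 1(ii)

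**Step 1: the bundle price.** Let $s_0:=S(x)$. The price $s_0$ earns $s_0$. Slightly higher prices earn strictly more, since $\mathbb P(S(Z)<y)=o(y)$ as $y\downarrow0$. A price of at least $s_0+\varepsilon y_0/2$ earns at most

$$s_0\,\mathbb P(S(Z)\ge y_0/2)+\varepsilon\,\mathbb E[S(Z)],$$

which is below $s_0$ for small $\varepsilon$. Fix such an $\varepsilon$ and an optimal bundle price $P$. Then $s_0<P<s_0+\varepsilon y_0/2$. Put $T:=x+\varepsilon K$.

**Step 2: a separating direction.** Since $x\notin\operatorname{cl}C$, there is $w_0$ with $w_0\cdot x>0$ and $w_0\cdot z\le0$ on $K$. For $\theta_0\in\operatorname{int}T$ near $x$, let $h:=P-S(\theta_0)>0$, and define

$$\gamma:=-\frac1h\max\{w_0\cdot(\theta-\theta_0):\theta\in T,\ S(\theta)=P\},\qquad w:=w_0+\gamma\mathbf 1.$$

We have $\gamma\ge-w_0\cdot(x-\theta_0)/h$, and this bound tends to $0$ as $\theta_0\to x$. So we can fix $\theta_0$ with $c_0:=w\cdot\theta_0>0$.

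By construction, the maximum of $w\cdot(\theta-\theta_0)$ over $T\cap\{S=P\}$ is zero. Convexity of $T$ then gives

$$w\cdot(\theta-\theta_0)\le0\qquad\text{for all }\theta\in T\text{ with }S(\theta)\ge P.\tag{9}$$

**Step 3: the lottery.** For $\alpha>0$ and $0<\eta\le\min\{1,c_0/2\}$, add to the menu the lottery $\frac12\mathbf 1+\alpha w$ at price $P/2+\alpha(c_0-\eta)$. It gives type $\theta$ the utility

$$\tfrac12(S(\theta)-P)+\alpha\chi(\theta),\qquad\chi(\theta):=w\cdot(\theta-\theta_0)+\eta.$$

So he strictly prefers it to both existing options if and only if $|S(\theta)-P|<2\alpha\chi(\theta)$.

Consider types with $S\ge s_0+\varepsilon y_0$. They satisfy $S-P\ge(S-s_0)/2\ge\varepsilon y_0/2$. By Assumption 1.1, they also satisfy $\|\theta-x\|_1\le S-s_0+2kL\varepsilon$. Hence $\chi$ is at most a constant times $S-P$ on this set. Fix $\alpha$, independently of $\eta$, so small that all these types strictly prefer the grand bundle and the lottery lies in $(0,1)^k$.

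Up to a null set, the types who switch to the lottery form the two wedges

$$W_\pm:=\{\theta\in T:0<\pm(S(\theta)-P)<2\alpha\chi(\theta)\}.$$

By (9), $S-P<2\alpha\eta$ on $W_+$. Take $\eta$ so small that $2\alpha\eta<\min\{h,\varepsilon y_0/2\}$, and let $p_\pm:=\mathbb P(W_\pm)$. We have $p_->0$. Indeed, $\chi=\eta$ at some point of $T\cap\{S=P\}$, and moving that point slightly toward $\theta_0$ gives an interior point of $W_-$.

**Step 4: comparing the wedges.** For $\theta\in W_+$ with $S(\theta)=P+\tau$, let

$$\zeta:=\frac{h-\tau}{h+\tau},\qquad\theta':=\theta_0+\zeta(\theta-\theta_0).$$

Then $\theta'\in T$ and $S(\theta')=P-\tau$. By (9), $\chi(\theta')\ge\chi(\theta)$. So $\theta'\in W_-$.

Between the two sections, this map has Jacobian $\zeta^{k-1}$. Log-concavity of $g_0$, the Lipschitz property of $\ell$, and $f(\theta_0)>0$ give $f(\theta')\ge e^{-C_2(1-\zeta)}f(\theta)$. Here and below, constants do not depend on $\eta$. Since $1-\zeta\le4\alpha\eta/h$, integrating over $\tau$ gives $p_-\ge(1-C_3\alpha\eta)p_+$.

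Adding the lottery therefore changes revenue by

$$\frac P2(p_--p_+)+\alpha(c_0-\eta)(p_-+p_+)\ge\frac\alpha2\big(c_0(p_-+p_+)-C_3P\eta\,p_+\big).$$

This is positive for small $\eta$. ∎

### A.4 Proofs of the Corollaries and Example 2

**Corollary 1.** In (a), $\operatorname{int}C$ equals $\{S>0\}$ in the differentiable case and $\mathbb R^k_{++}$ for a box. Both sets contain $x$.

In (b), let $x$ be the lowest corner of the posterior box and let $\varepsilon=1/n$. Each side length times $n$ converges in distribution to a positive random variable. So, for any $\eta>0$, there is $M$ such that for large $n$ all rescaled sides lie in $[1/M,M]$ with probability at least $1-\eta$. On that event, Assumption 1 holds with $K=[0,1/M]^k$, $g_0=\mathbf 1_K$, $y_0=1/M$, and a common $L$. The uniform version of Theorem 1(i) applies. ∎

**Corollary 2.** Apply Theorem 2 with $\rho=\varepsilon_n^{1-\eta}/2$. For large $n$, the inequality $(1+\rho)\theta\ge\mu$ can fail only if $|Z_n|$ exceeds a constant times $\varepsilon_n^{-\eta}$. By the moment bounds, $\pi$ and $\mathbb E[\sum_i\theta_i^-]$ are both $o(\varepsilon_n)$. This gives the upper bound. The lower bound follows from $R^{\rm bd}\ge(1-a)Q(a)$ with $a=\varepsilon_n^{1+\eta}$, since $Q_n(a)$ is bounded above.

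Under (1), for every $p>0$,

$$Q_n(\varepsilon_n^p)=S(x_n)-\varepsilon_n(p\,l_n/\alpha)^{1/\beta}(1+o(1)).$$

Also, $R_n^{\rm FB}=S(x_n)+O(\varepsilon_n)$. Take $p=1\pm\eta$ and let $\eta\downarrow0$. ∎

**Corollary 3.** For large $n$, the maximizer $\hat\theta_n$ of $\Lambda_n$ is interior, and $\hat\theta_n\to\theta^*$. Put $\varepsilon_n=n^{-1/2}$ and $Z_n=\sqrt n(\theta-\hat\theta_n)$.

Given $\gamma\in(0,1)$, there is a ball around $\theta^*$ on which $(1-\gamma)I\preceq-\nabla^2\Lambda_n\preceq(1+\gamma)I$ for all large $n$. By uniform convergence, the posterior mass outside this ball is exponentially small. Inside it, Taylor's theorem places the density of $Z_n$ between constant multiples of

$$e^{-(1+\gamma)z\cdot Iz/2}\quad\text{and}\quad e^{-(1-\gamma)z\cdot Iz/2}.$$

Since $\Theta_0$ is bounded, all moments of $Z_n$ are bounded. Since $\gamma$ is arbitrary, (1) holds with $\beta=2$ and $\alpha=1/(2\,\mathbf 1\cdot I^{-1}\mathbf 1)$. Corollary 2 gives (a).

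For (b), note that $\nabla\Lambda_n(\hat\theta_n)=0$ and the Hessians are bounded. So the log-density of $Z_n$, conditional on $|Z_n|\le M$, is bounded and Lipschitz uniformly in $n$. Shift this ball so that its lowest point is $0$, and call it $K$. The lowest type converges to $\theta^*\in\mathbb R^k_{++}\subset\operatorname{int}C$, so the uniform version of Theorem 1(i) applies. ∎

**Example 2.** Let $R=1/6$, $s_0=k-R\sqrt k$ and $s^*=k-R^2$. The measure $\nu_s$ is uniform on a ball in $\Omega$ with center $\mathbf 1/k$ and radius

$$\varrho(s)=\frac1s\sqrt{R^2-(s-k)^2/k}.$$

Both $\varrho$ and $f_S$ are increasing on $(s_0,s^*]$. A coordinate of a uniform point in the unit ball has density at most $\sqrt{(k+1)/(2\pi)}$. Hence $F(s^*)\ge1/2-R/2>0.41$.

An optimal bundle price $P$ is interior, so it satisfies (A). It earns at least $s_0$, so $F(P)\le(P-s_0)/s_0\le2R/(\sqrt k-R)<0.27$. Thus $P<s^*$, and (B) follows from (2).

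Take $r=s^*-P$, $\lambda(\tau)=\varrho(P+\tau)/\varrho(P)$ and $m(\tau)=f_S(P+\tau)/f_S(P)$. Since $f_S(P)\le1/P$,

$$F(P)+rf_S(P)\le\frac{s^*-s_0}{s_0}<0.14.$$

Therefore

$$\frac1P\int_0^r(m-1)\,d\tau\ge f_S(P)\int_0^r(m-1)\,d\tau=F(s^*)-F(P)-rf_S(P)>0.27.$$

By symmetry, $\bar\theta_i\le1+RF(P)/\big(\sqrt k(1-F(P))\big)<1.02$. As $\theta_i\ge5/6$, we can take $\rho=0.23$, and (C) holds. ∎

### A.5 Proofs for Section 5

**Proposition 2.** Replace $\mathbf 1$ by $e$ throughout, so that $D(\theta)=(e-q(\theta))\cdot\theta$ with $q(\theta)\in\operatorname{conv}\mathcal A$. Note that $S(x)>0$. Sections A.1 and A.2 use additivity and positive valuations only through three facts:

- The measures $\nu_s$ live on a bounded set.
- $D\ge0$, with equality only if $q=e$.
- $(e-q)\cdot(\bar\theta-\theta)\le\rho D(\theta)$ for some $\rho=O(\varepsilon)$.

The first holds because $Z$ is bounded. Since $\mathcal A$ is finite and $e$ is the unique maximizer at $x$, there is $c'>0$ such that $(e-a)\cdot\theta\ge c'|e-a|$ for all $a\in\mathcal A$ and all $\theta$ near $x$. By the triangle inequality, the same holds for lotteries. As $|\bar\theta-\theta|=O(\varepsilon)$, this gives the other two facts. The proof is otherwise unchanged. ∎

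**Proposition 3.** By independence, each buyer's interim allocation and payment form a single-buyer mechanism. Define $v_j(y):=e_j\cdot y-u_j(y)$ from its rent function $u_j$. Let $a$ be the realized allocation, and let $D:=\sum_j(e_j-a_j)\cdot\theta_j$. By Jensen's inequality, revenue is at most $\sum_jv_j(\mu_j)-\mathbb E[D]$.

Let $w_j(\theta_j)$ be the indicator of $\{e_j\cdot\theta_j\le Q_j(\rho)\}$ divided by the probability of this event. Then $0\le w_j\le1/\rho$ and $\mathbb E[w_j]=1$. Lemma 1, with $e_j$ in place of $\mathbf 1$, gives

$$v_j(\mu_j)-Q_j(\rho)\le\mathbb E\big[w_j\,(v_j(\mu_j)-v_j(\theta_j))\big]\le\mathbb E\big[w_j\,(e_j-a_j)\cdot(\mu_j-\theta_j)\big].$$

By hypothesis, the right sides sum to at most $\mathbb E[D]$. So revenue is at most $\sum_jQ_j(\rho)$. ∎
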